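\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\clos}{\mathrm{clos}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\op}[1]{\mathopen{]}#1\mathclose{[}}

\title[Non-oscillation of restricted gradients]{A short proof that restricted gradient trajectories on singular surfaces do not oscillate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\oo)\subset(\R^n,\oo)$ be a real analytic surface with an isolated singularity, endowed with the restriction of an analytic Riemannian metric. Grandjean and Sanz proved that the gradient trajectories on $X$ of an analytic function do not oscillate at $\oo$. We give a short proof which uses neither resolution of singularities nor asymptotic expansions. It rests on two facts: an infinitesimal translation or homothety has zero circulation along a closed curve, and a bounded definable arc has finite length. The proof applies unchanged to any bounded $C^2$ surface definable in an o-minimal structure.
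\end{abstract}

\maketitle

\section{Introduction}

Let $f_0$ be a real analytic function and $\bg$ a real analytic Riemannian metric, both defined near the origin $\oo$ of $\R^n$. Let $\gamma$ be a trajectory of $\nabla_\bg f_0$ tending to $\oo$, with image $|\gamma|$. Kurdyka, Mostowski and Parusi\'nski \cite{KMP} proved Thom's conjecture that the secants of $\gamma$ at $\oo$ have a limit. A stronger property is that $\gamma$ be \emph{analytically non-oscillating}: for every semi-analytic set $H$, the set $|\gamma|\cap H$ has only finitely many connected components. This holds for $n=2$ \cite[Proposition 2.1]{KMP}, and partial results for $n=3$ are found in \cite{Sa,FS,Go}.

\medskip
Grandjean and Sanz answered the same question on singular surfaces. Let $X\subset\R^n$ be a real analytic surface with an isolated singularity at $\oo$, and let $S_0$ be a connected component of the germ of $X\setminus\{\oo\}$. The \emph{restricted gradient} of $f_0$ is the gradient of $f_0|_{S_0}$ for the metric $\bg|_{S_0}$.

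\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{thm:analytic}
Every trajectory $\gamma:\R_{\geq0}\to S_0$ of the restricted gradient which accumulates at $\oo$ is analytically non-oscillating.
\end{theorem}

The only earlier proof we know is that of \cite{GS}. It reduces to the Euclidean metric by the Cartan--Janet theorem, resolves the singularities of the surface, and builds a parameterization by a cylinder from the resolution. It then expands the function and the metric along the boundary circle and compares exponents, case by case. Our proof needs none of these steps. It uses calculus and the basic properties of o-minimal structures recalled in Section~\ref{sec:levels}, and so it gives a more general statement at no extra cost.

Fix an o-minimal expansion of the real field. For Theorem~\ref{thm:analytic} alone, ``definable'' may be read as ``globally subanalytic''.

\begin{theorem}\label{thm:main}
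Let $S\subset\R^n$ be a bounded definable $C^2$ submanifold of dimension $2$. Let $\bg$ be a definable $C^1$ Riemannian metric on a neighborhood of $\clos(S)$, and let $f:S\to\R$ be a bounded definable $C^2$ function. Let $\gamma:[0,\tau_+\mathclose{[}\to S$, with $\tau_+\leq+\infty$, be a trajectory of the gradient $\nabla f$ of $f$ for $\bg|_S$. Then for every definable set $H\subset\R^n$, either $\gamma(\tau)\in H$ for all $\tau$ near $\tau_+$, or $\gamma(\tau)\notin H$ for all $\tau$ near $\tau_+$.
\end{theorem}

Nothing is assumed about the singularities of $\clos(S)$. The closest o-minimal result we know is that of Kurdyka and Parusi\'nski \cite{KP}, who proved Thom's conjecture in the plane for every o-minimal structure. As in \cite{GS}, non-oscillation has a Pfaffian consequence.

\begin{corollary}\label{cor:pfaffian}
In Theorem~\ref{thm:main}, the image under $\gamma$ of some interval $\op{\tau_0,\tau_+}$ is definable in the Pfaffian closure of the structure.
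\end{corollary}

\section{Structure of the proof}

In the plane the classical argument has two parts (see \cite{CMS,KMP}). By a Rolle-type argument, an oscillating trajectory must spiral. It cannot spiral, because the leading term of its angular velocity is the derivative of a periodic function and so takes both signs.

We keep this plan, but we work with the level curves $C_t=\{f=-t\}$. Section~\ref{sec:levels} defines the \emph{drift} of a definable arc $\Gamma(t)\in C_t$, which is the component of its velocity along $C_t$. Suppose that the levels are closed curves, and write $C_t=\theta(t)+L(t)K_t$, where $\theta(t)\in C_t$ and $K_t$ has size one. The velocity of an arc $\Gamma=\theta+Ly$ is
\[
\Gamma'=(\theta'+L'y)+Ly'.
\]
The first term is an infinitesimal translation and homothety, so its tangential component has mean zero on $C_t$. The second term, once divided by $L$, is integrable in $t$ because $y$ is bounded and definable. This is the content of Section~\ref{sec:drift}.

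Section~\ref{sec:spiral} is the Rolle-type argument: an oscillating trajectory meets all arcs, and forces all their drifts to have the same sign. In Section~\ref{sec:proof} this common sign bounds the first term on one side by an integrable function. Having mean zero, that term is then integrable on average. We deduce that the trajectory is trapped between two arcs, which is a contradiction. Section~\ref{sec:cons} contains the proof of Corollary~\ref{cor:pfaffian} and an example.

Several of these ideas come from \cite{GS}: the reduction to spiraling on a singular surface, the rescaling around a curve drawn on the surface (their opening blow-up), and the role of a dominant term which is a derivative along the circle. Our trapping step is close to their dicritical case. The simplification comes from rescaling the levels of $f$ itself and from computing modulo integrable functions, so that no leading term ever has to be identified. No result of \cite{GS} is used.

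\section{Parameterization by the levels of the function}\label{sec:levels}

We use the following standard facts; see \cite[Chapters 3, 4, 6, 7, 9]{vdD} or \cite[Section 4]{DM}. A function of $t>0$ is called \emph{integrable} if it is absolutely integrable on some interval $\op{0,\eps}$. A function of \emph{constant sign} is everywhere positive, everywhere negative or identically zero.

\begin{itemize}
\item[(O1)] \emph{Monotonicity.} A definable function of $t>0$ is $C^1$, monotone and of constant sign for small $t$. Hence \emph{the derivative of a bounded definable map $\op{0,\eps}\to\R^n$ is integrable}.
\item[(O2)] \emph{Cell decomposition.} Given $k\geq1$ and finitely many definable sets and maps, the ambient space has a finite decomposition into $C^k$ cells, compatible with the sets, on which the maps are $C^k$. We also use its usual consequences. Connected components of definable sets are definable. A definable $C^1$ function has finitely many critical values. The finite members of a definable family of sets have bounded cardinality. The boundary in $S$ of a definable subset of $S$ has dimension at most $1$.
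\item[(O3)] \emph{Choice.} In a definable family of non-empty sets one can choose a point of each set, depending definably on the parameter.
\item[(O4)] \emph{Triviality.} A continuous definable function is a topologically trivial fibration over $\op{-\eps,0}$ for small $\eps>0$.
\end{itemize}

Take $S,\bg,f,\gamma$ as in Theorem~\ref{thm:main}. We may assume that $\gamma$ is not stationary. Then $f\circ\gamma$ has positive derivative and a finite limit, which we take to be $0$. From now on $\gamma$ is parameterized by $t=-f$, and we study it as $t\to0^+$.

Choose $\eps>0$ so small that $\gamma$ is defined on $\op{0,\eps}$ and that, over $\op{-\eps,0}$, the function $f$ is trivial and has no critical point. Replace $S$ by the connected component of $\{-\eps<f<0\}$ containing $\gamma(\op{0,\eps})$. We will decrease $\eps$ freely. The levels $C_t=\{x\in S: f(x)=-t\}$ are now connected $C^2$ curves, so they are lines or circles. Thus there is a homeomorphism
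\[
(\vp,-f):S\longrightarrow(\R/\Lambda)\times\op{0,\eps},\qquad \Lambda=\{0\}\ \text{ or }\ \Lambda=\Z .
\]

Norms $|\cdot|$ and the arc length $\rd s$ are Euclidean. Let $T$ be the unit vector field tangent to the levels in the direction of increasing $\vp$. In a rectangular chart $(\sigma,t)$ of $S$, a real lift of $\vp$ is continuous and injective in $\sigma$, so it is either increasing in $\sigma$ for all $t$ or decreasing for all $t$. Hence $T$ is continuous. It is also definable, since its graph is a connected component of the definable set of unit vectors tangent to the levels.

The trajectory satisfies $\gamma'=\xi(\gamma)$, where $\xi=-\nabla f/\bg(\nabla f,\nabla f)$ is a $C^1$ vector field with $\rd f(\xi)=-1$ and $\bg(\xi,T)=0$.

\begin{definition}
An \emph{arc} is a definable map $t\mapsto\Gamma(t)\in C_t$ defined for small $t>0$. Its \emph{drift} is the definable function
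\[
D_\Gamma(t)=\bg_{\Gamma(t)}\bigl(\Gamma'(t),T(\Gamma(t))\bigr).
\]
We say that $\gamma$ \emph{meets $\Gamma$ infinitely often} if $\gamma(t)=\Gamma(t)$ for arbitrarily small $t$.
\end{definition}

Since $\Gamma'-\xi(\Gamma)$ is tangent to the level, we have along any arc
\begin{equation}\label{eq:velocity}
\Gamma'=\xi+\frac{D_\Gamma}{\bg(T,T)}\,T .
\end{equation}

\section{The drift modulo integrable functions}\label{sec:drift}

In this section the levels are assumed to be circles. Fix an arc $\theta$, using (O3), and put
\[
L(t)=\max_{x\in C_t}|x-\theta(t)|>0 .
\]
Both $\theta$ and $L$ are bounded and definable, and we may assume that they are $C^1$ on $\op{0,\eps}$. Define a continuous definable function $w:S\to\R$ by
\[
w(x)=\frac1L\,\bg_{\theta}\Bigl(\theta'+\frac{L'}{L}(x-\theta),\;T(x)\Bigr),\qquad x\in C_t,
\]
where $\theta$, $L$ and their derivatives are evaluated at $t$. Note that the metric is frozen at the point $\theta(t)$.

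\begin{lemma}\label{lem:drift}
The following hold.
\begin{itemize}
\item[(i)] For every $t$, we have $\int_{C_t}w\,\rd s=0$.
\item[(ii)] For every arc $\Gamma$, the function $D_\Gamma/L-w\circ\Gamma$ is integrable.
\item[(iii)] There is a constant $A$ such that each $C_t$ has length at most $A\,L(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For fixed $t$, the function $w$ is the derivative, along the closed curve $C_t$, of the polynomial
\[
x\longmapsto \frac1L\,\bg_\theta(\theta',x-\theta)+\frac{L'}{2L^2}\,\bg_\theta(x-\theta,x-\theta).
\]

(ii) Write $\Gamma=\theta+Ly$, where $y$ is definable and $|y|\leq1$. Then
\[
\frac{D_\Gamma}{L}-w\circ\Gamma=\frac1L\,(\bg_\Gamma-\bg_\theta)(\theta'+L'y,\,T)+\bg_\Gamma(y',T).
\]
The metric is bounded and Lipschitz on the compact set $\clos(S)$, and $|\Gamma-\theta|\leq L$. So the right-hand side is $O(|\theta'|+|L'|+|y'|)$, which is integrable by (O1).

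(iii) Consider the sets $C_t\cap\{x_i=v\}$. By (O2), those which are finite have at most $N$ points, with $N$ independent of $t,i,v$. For fixed $t$ and $i$, the set is infinite for only finitely many $v$, since $\dim C_t=1$, and it is empty when $|v-\theta_i(t)|>L(t)$. The length of $C_t$ is therefore at most
\[
\sum_{i=1}^n\int_{C_t}|\rd x_i|=\sum_{i=1}^n\int_\R\#\bigl(C_t\cap\{x_i=v\}\bigr)\,\rd v\leq 2nN\,L(t).\qedhere
\]
\end{proof}

\section{From oscillation to spiraling}\label{sec:spiral}

Here the levels may be lines or circles. We say that $\gamma$ \emph{oscillates} if the conclusion of Theorem~\ref{thm:main} fails for some definable set $H$.

\begin{proposition}\label{pro:spiral}
Suppose that $\gamma$ oscillates. Then the levels are circles and $\gamma$ meets every arc infinitely often. Moreover, after replacing $(\vp,T)$ by $(-\vp,-T)$ if necessary, every arc has positive drift for small $t$.
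\end{proposition}

\begin{proof}
For an arc $\Gamma$, let $\delta_\Gamma(t)$ be a continuous real lift of $\vp(\Gamma(t))-\vp(\gamma(t))$. Thus $\gamma(t)=\Gamma(t)$ if and only if $\delta_\Gamma(t)\in\Lambda$.

\smallskip\noindent
\textbf{Claim.} \emph{If $\gamma$ meets $\Gamma$ infinitely often, then $\Lambda=\Z$ and, as $t\to0$, either $D_\Gamma>0$ and $\delta_\Gamma\to-\infty$, or $D_\Gamma<0$ and $\delta_\Gamma\to+\infty$.}

\smallskip
We work on an interval $\op{0,\eps'}$ where $\Gamma$ is $C^1$ and $D_\Gamma$ has constant sign. If $D_\Gamma\equiv0$, then $\Gamma$ is an integral curve of $\xi$ by \eqref{eq:velocity}. By uniqueness $\gamma=\Gamma$, so $\gamma$ is definable and does not oscillate, contrary to our assumption.

Suppose $D_\Gamma>0$; the other case is symmetric. At a meeting point take a chart $(\sigma,t)$ with $\rd\sigma(T)>0$. By \eqref{eq:velocity}, the function $\sigma(\Gamma)-\sigma(\gamma)$ has positive derivative at the meeting time. Now $\vp$ increases with $\sigma$ on each level. So whenever $\delta_\Gamma$ takes a value $j\in\Lambda$, it is $<j$ for slightly smaller $t$ and $>j$ for slightly larger $t$. Two consecutive crossings of $j$ cannot both be of this kind. Hence $\delta_\Gamma$ takes the value $j$ only once, and is $<j$ for all smaller $t$. Meeting times decreasing to $0$ thus give a strictly decreasing sequence in $\Lambda$, and the claim follows.

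\smallskip
Let $H$ be a definable set for which the conclusion of Theorem~\ref{thm:main} fails, and let $Z$ be the boundary of $H\cap S$ in $S$. By connectedness, $\gamma(t)\in Z$ for arbitrarily small $t$. Since $\dim Z\leq1$, a cell decomposition of $\{(t,x):x\in Z\cap C_t\}$ shows that, for small $t$, this set is a finite union of graphs of arcs. So $\gamma$ meets some arc $\Gamma_0$ infinitely often. By the claim $\Lambda=\Z$, and we choose the orientation so that $\delta_{\Gamma_0}\to-\infty$.

Let $\Gamma$ be any arc. The set $\{t:\Gamma(t)=\Gamma_0(t)\}$ is definable. So for small $t$ the continuous function $\delta_\Gamma-\delta_{\Gamma_0}$ is either always an integer or never an integer, and in both cases it is bounded. Hence $\delta_\Gamma\to-\infty$. It follows that $\gamma$ meets $\Gamma$ infinitely often, and the claim gives $D_\Gamma>0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

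\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\gamma$ oscillates. By Proposition~\ref{pro:spiral} the levels are circles, so Lemma~\ref{lem:drift} applies, and we may assume that every arc has positive drift.

\medskip\noindent
\emph{Step 1: $w$ is integrable on average.}
Let $m(t)=-\min_{C_t}w$, which is non-negative by Lemma~\ref{lem:drift}(i). By (O3) there is an arc $\Gamma$ with $w\circ\Gamma=-m$. Its drift is positive, so for small $t$
\[
0\leq m\leq D_\Gamma/L-w\circ\Gamma .
\]
By Lemma~\ref{lem:drift}(ii), $m$ is integrable, and we may assume $\int_0^\eps m\,\rd t<\infty$. Parts (i) and (iii) of the lemma give
\begin{equation}\label{eq:average}
\frac1L\int_{C_t}|w|\,\rd s=\frac2L\int_{C_t}\max(-w,0)\,\rd s\leq 2A\,m(t).
\end{equation}

\medskip\noindent
\emph{Step 2: a strip in which $\xi$ has integrable slope.}
On the connected curve $C_t$, the distance to $\theta(t)$ takes every value in $[0,L(t)]$. By (O3) there is a definable map $c(u,t)\in C_t$ with
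\begin{equation}\label{eq:strip}
|c(u,t)-\theta(t)|=u\,L(t),\qquad 0<u<1,\quad 0<t<\eps .
\end{equation}
In any cell decomposition of a rectangle $J\times\op{0,\eps}$, some cell contains a rectangle $I\times\op{0,\eps'}$ with $I$ an open interval: take the lowest cell over an open interval of the base. So we may assume that $c$ is $C^1$ on $I\times\op{0,\eps}$.

The partial derivative $c_u$ is a multiple of $T$, and differentiating \eqref{eq:strip} gives $|c_u|\geq L$. Also $\rd f(c_t)=-1$, and $c$ is injective by \eqref{eq:strip}. Thus $c$ is a diffeomorphism onto an open subset of $S$, on which $\xi=c_t+p\,c_u$ for a definable function $p(u,t)$. The integral curves of $\xi$ are given there by $u'=p(u,t)$. From $\bg(\xi,T)=0$ we get
\begin{equation}\label{eq:slope}
|p(u,t)|=\frac{|\bg(c_t,T)|}{|c_u|\,\bg(T,T)}\leq K\,\frac{|D_{c(u,\cdot)}(t)|}{L(t)},
\end{equation}
where $1/K$ is a positive lower bound for $\bg(T,T)$. Shrinking the rectangle again in the same way, we may assume that $p$ is $C^1$ and that $\partial p/\partial u$ has constant sign. Then $p$ is monotone in $u$.

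Since $|c_u|\geq L$, inequality \eqref{eq:average} gives
\[
\int_I|w(c(u,t))|\,\rd u\leq 2A\,m(t).
\]
By Tonelli's theorem, $t\mapsto w(c(u,t))$ is integrable for almost every $u\in I$. For such $u$, the function $p(u,\cdot)$ is integrable, by \eqref{eq:slope} and Lemma~\ref{lem:drift}(ii) applied to the arc $c(u,\cdot)$. Pick two such values $a<b$. By monotonicity,
\[
|p(u,t)|\leq\mu(t):=|p(a,t)|+|p(b,t)|\qquad\text{for } a\leq u\leq b,
\]
and $\mu$ is integrable.

\medskip\noindent
\emph{Step 3: the trajectory is trapped.}
Let $u_0=(a+b)/2$. By Proposition~\ref{pro:spiral}, we have $\gamma(t_0)=c(u_0,t_0)$ for some $t_0$ so small that $\int_0^{t_0}\mu\,\rd t<(b-a)/2$. As $t$ decreases from $t_0$, the solution of $u'=p(u,t)$ with $u(t_0)=u_0$ cannot reach $a$ or $b$. It is therefore defined for all $0<t\leq t_0$, and $\gamma(t)=c(u(t),t)$ with $a<u(t)<b$. So $\gamma$ never meets the arc $c(a,\cdot)$ for $t\leq t_0$. This contradicts Proposition~\ref{pro:spiral}.
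\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
As in \cite{GS}, the hypothesis means that $\gamma(\tau)\to\oo$ as $\tau\to+\infty$ (see also Remark~\ref{rk:cluster}). Let $B$ be a small open ball centered at $\oo$, and put $S=(X\cap B)\setminus\{\oo\}$ and $f=f_0|_S$. The surface $S$, the function $f$ and the restriction of $\bg$ to a slightly larger ball are definable in the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets \cite{DM}. So is $H\cap B$, for every semi-analytic or subanalytic set $H\subset\R^n$.

The trajectory eventually stays in $S$. By Theorem~\ref{thm:main}, it lies entirely inside $H$ or entirely outside $H$ from some time $\tau_0$ on. Since $\gamma$ is analytic, $\gamma^{-1}(H)\cap[0,\tau_0]$ is a bounded subanalytic subset of $\R$, that is, a finite union of points and intervals. Hence $\gamma^{-1}(H)$, and with it $|\gamma|\cap H$, has finitely many connected components.
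\end{proof}

\begin{remark}\label{rk:cluster}
If $\oo$ is only assumed to be a cluster point of $\gamma$, then $\gamma$ still tends to $\oo$, by the length estimate of {\L}ojasiewicz and Kurdyka (see \cite{Ku}). We recall the argument. Put $f=f_0-f_0(\oo)$ on $X$. Then $f\circ\gamma$ increases to $0$, and we parameterize $\gamma$ by $t=-f$. For small $t>0$ the set $X\cap\clos(B)\cap\{f=-t\}$ is compact and non-empty, and contains neither $\oo$ nor a zero of $\nabla f$. Choose definably a point $\Gamma(t)$ of this set at which $\|\nabla f\|_\bg$ is minimal. Since $\rd f(\Gamma')=-1$, we have, whenever $\gamma(t)\in B$,
\[
\|\gamma'(t)\|_\bg=\|\nabla f(\gamma(t))\|_\bg^{-1}\leq\|\nabla f(\Gamma(t))\|_\bg^{-1}\leq\|\Gamma'(t)\|_\bg .
\]
The last term is integrable by (O1). So once $\gamma(t)$ is close enough to $\oo$ for a small enough $t$, the trajectory cannot leave $B$, has finite length, and converges to $\oo$.
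\end{remark}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:pfaffian}]
By Speissegger's theorem \cite{Sp}, the Pfaffian closure is an o-minimal expansion of the given structure with the following property: if $p$ is definable and $C^1$ on $\R\times\op{0,\eps}$, then every solution $u:\op{0,\eps}\to\R$ of $u'=p(u,t)$ is definable in it.

With the notation of Section~\ref{sec:levels}, decompose $\{(t,x):x\in C_t\}$ into $C^2$ cells. By Theorem~\ref{thm:main}, the graph of $\gamma$ lies in a single cell for small $t$. If this cell has dimension $1$, then $\gamma$ is an arc. Otherwise the cell has definable $C^2$ coordinates $(u,t)$ ranging over $\R\times\op{0,\eps}$, in which $\gamma$ solves an equation of the above form.
\end{proof}

\begin{remark}
Some hypothesis on $\bg$ along the frontier of $S$ is needed: Grandjean \cite{Gr} constructed spiraling gradient trajectories for a plane metric which degenerates at one point. Our proof uses such a hypothesis through the lower bound in \eqref{eq:slope} and the Lipschitz estimate in Lemma~\ref{lem:drift}(ii). The latter cannot be weakened to a H\"older estimate.

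Indeed, take a rational number $0<\alpha<1$ and an integer $e\geq1/(1-\alpha)$. Let $(\rho,\psi,z)$ be cylindrical coordinates on $\R^3$. The semialgebraic metric
\[
\bg=\rd x^2+\rd y^2+\rd z^2+2\rho^{\alpha-1}(x\,\rd y-y\,\rd x)\,\rd z
\]
is positive definite and $\alpha$-H\"older near $\oo$, and analytic off the $z$-axis. On the surface $\{\rho=z^e,\ z>0\}$, the gradient trajectories of $-z$ satisfy $\rd\psi/\rd z=-z^{-e(1-\alpha)}$. This function is not integrable, so they all spiral.
\end{remark}

\end{document}
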